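\documentclass[fleqn,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\bT}{\mathbb T}
\newcommand{\UU}{\mathrm U}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\disk}{\mathrm D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
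\newcommand{\fH}{\mathfrak H}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fI}{\mathfrak I}
\newcommand{\ic}{\mathrm i}
\newcommand{\red}{\mathrm{red}}
\newcommand{\uz}{\underline z}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ddim}{ddim}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{center}
{\Large\bf Integrability on all symplectic leaves of the reduced\\[2pt]
extended quasi-Poisson double of $\UU(n)$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Fairon and Feh\'er introduced a master system on the double $\UU(n)\times\UU(n)$
extended by $d$ quasi-Poisson balls, and proved that its reduction is integrable on a
dense open part of the quotient space. We prove that the reduced system is integrable on
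\emph{every} symplectic leaf of the quotient, including the leaves in its singular strata.
We list the leaves, compute the rank of the system on each of them, and show that trace
polynomials always supply enough constants of motion. On the smooth stratum the rank is
$n$ on all leaves. This establishes the degenerate integrability of the associated real
form of the spin Ruijsenaars--Schneider model, with the algebra of first integrals
conjectured by Fairon and Feh\'er. The phase space of that model turns out to have $d$
connected components. On each of them we extend the Hamiltonians to a real-analytic
Liouville integrable system, and construct action-angle variables whose actions fill a
polyhedron of cyclic Gelfand--Tsetlin patterns.
\end{abstract}

\tableofcontents

\section{Introduction}\label{S:Intro}

This paper is concerned with the inheritance of integrability under Hamiltonian reduction.
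Many spin many-body systems arise as quotients of simple `master systems', and their
degenerate integrability \cite{Nek} is well understood on generic symplectic leaves
\cite{AR,FF,Re}. The best known models, however, live on small leaves, and a small leaf
may lie entirely in the set that a genericity argument discards. We resolve this
difficulty for the master system of Fairon and Feh\'er \cite{FF}.

Its phase space is
\begin{equation}\label{I1}
\cM_d=\UU(n)\times\UU(n)\times\disk(x_1)\times\dots\times\disk(x_d)=\{(A,B,v_1,\dots,v_d)\},
\end{equation}
where the $x_\alpha$ are non-zero real numbers and
$\disk(x)=\{v\in\CC^n\mid |v|^2<2\pi/|x|\}$. The group $\UU(n)$ conjugates $A,B$ and
multiplies the vectors $v_\alpha$. There is a pencil of quasi-Poisson bivectors $P_{\uz}$
on $\cM_d$ with the common moment map
\begin{equation}\label{I2}
\Phi=A\tilde B^{-1}E_1\cdots E_d,\qquad \tilde B:=BAB^{-1},\qquad
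E_\alpha:=\exp(\ic x_\alpha v_\alpha v_\alpha^\dagger).
\end{equation}
The commuting Hamiltonians are the class functions of $A$, and their flows preserve the map
\begin{equation}\label{I3}
\Psi(A,B,v_1,\dots,v_d)=(A,\tilde B,v_1,\dots,v_d).
\end{equation}

Let $\cM_{d*}^\red$ be the part of $\cM_d^\red=\cM_d/\UU(n)$ that comes from the free
orbits. The main theorem of \cite{FF} (Theorem 5.12, with Corollary 5.13) gives degenerate
integrability on a dense open subset of $\cM_{d*}^\red$ and on the leaves of maximal
dimension in that subset. Three further problems are raised there. The first is the
conjecture that trace polynomials of $\Psi$ suffice for integrability on the whole of
$\cM_{d*}^\red$ \cite[\S5.3]{FF}. The second asks what happens on an arbitrary leaf of
$\cM_d^\red$ \cite[\S7]{FF}. The third concerns
$\Phi^{-1}(e^{\ic\gamma}\one_n)/\UU(n)$, which carries a real form of the spin
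Ruijsenaars--Schneider (RS) model of Krichever and Zabrodin \cite{KZ}. Its integrability was
left open, and a specific algebra of first integrals was conjectured to be large enough
\cite[Appendix C]{FF}. The corresponding property was known for the complex model \cite{CF}
and for another real form \cite{FFM}.

The closest later work is the following. Feh\'er and Fairon \cite{FeF} developed a general
method based on torus actions. It yields integrability of full rank, with $C^\infty$
constants of motion, on the leaves that meet a certain dense open set
\cite[Corollary 2.9]{FeF}. On the other leaves of the smooth stratum on which the torus
acts, the rank is left undetermined \cite[Remark 2.10]{FeF}. Singular strata have been
studied for the reduction of $T^*\SU(n)$. Chen, Jiang, Reshetikhin and Xiao \cite{CJRX}
defined stratified superintegrability and treated $n=3$. Ma and Zhang \cite{MZ} obtained
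rank $n-1$ on those parts of the strata that lie over an open dense set of simple spectra.
These results do not tell us whether a prescribed leaf of $\cM_d^\red$ contains even one
point where $A$ has simple spectrum and the torus acts freely.

Our key result is that every leaf of $\cM_{d*}^\red$ contains a dense set of such points.
To prove it, we show that the isotropy group of $\Psi(m)$, at a generic point $m$ of the
leaf, is diffeomorphic to the commutator subgroup of the centralizer of $A$. The first
group is a product of unitary groups and the second is simply connected, so both are trivial.

The singular leaves are then reached by decomposing a point into blocks. There is one
block of size $n_0$ generated by the vectors $v_\alpha$. The others are irreducible pairs
$(A_j,B_j)$ of sizes $n_1,\dots,n_J$, which may occur with multiplicities. We find that
the reduced system is integrable of rank
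\begin{equation}\label{I4}
r=n_0+\sum_{j=1}^J r_j,\qquad
r_j=\begin{cases}1&\text{if }A_jB_jA_j^{-1}B_j^{-1}\text{ is scalar},\\
n_j&\text{otherwise}.\end{cases}
\end{equation}

Several ingredients come from earlier work. The torus actions are the twist flows of
Goldman \cite{Go} and Jeffrey--Weitsman \cite{JW}, which were applied to reduced
integrability in \cite{FeF}. Lemma \ref{L:ss} adapts the argument behind the principal
cross-section theorem \cite{LMTW,HJS}. The commuting family of Section \ref{S:RS} is a
compact counterpart of families in \cite{CF,FFM}, and a multiplicative version of the
bending flows of Flaschka and Millson \cite{FM}. For $d=1$, our polyhedron is the $\UU(n)$
version of the polytope of Feh\'er and Kluck \cite{FKl}, see also \cite{FK,FD}.

\subsubsection*{Layout}
Section \ref{S:Back} contains the definitions and the facts that we take from the literature.
The regularity theorem is proved in Section \ref{S:Reg}. In Section \ref{S:Leaves} we
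deduce integrability on all leaves and classify them. Section \ref{S:RS} treats the spin RS
model, and Section \ref{S:End} records what remains open. Three elementary lemmas are
proved in Appendix \ref{S:App}.

\medskip
The main results are these. Theorem \ref{T:Main} gives integrability, with the exact rank
and with polynomial constants of motion, on every symplectic leaf. Corollary \ref{C:Free}
and Theorem \ref{T:Conj} prove the two conjectures mentioned above. Theorem \ref{T:AA} gives
Liouville integrability and action-angle variables for the spin RS model. All of them hold
for every member of the pencil and for arbitrary signs of the $x_\alpha$.

\section{The master system and its reduced phase space}\label{S:Back}

We put $G=\UU(n)$ and equip $\g=\mathfrak u(n)$ with the inner product
$\ip{\xi,\eta}=-\tr(\xi\eta)$ and an orthonormal basis $(e_a)$. Isotropy groups and their
Lie algebras are indicated by subscripts. If $A\in G$ has eigenvalue multiplicities
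$\kappa_1,\dots,\kappa_s$, its centralizer $G_A\simeq\prod_i\UU(\kappa_i)$ has center
$T_A\simeq\UU(1)^s$ and commutator subgroup $S_A\simeq\prod_i\SU(\kappa_i)$. Thus
$\g_A=\ft_A\oplus\fs_A$. We call $A$ \emph{regular} if $s=n$.

We allow $d=0$, because the double $\cM_0=\D$ occurs as a building block of the singular
leaves. Points of $\cM_d$ are written $m=(A,B,v)$, and $[m]$ is the class of $m$ in
$\cM_d^\red$. The numbers of positive and negative $x_\alpha$ are $d_+$ and $d_-$.

\subsection{Quasi-Poisson structure and unreduced dynamics}

The conventions are those of \cite{AKSM,FF}. For $\xi\in\g$, the vector field $\xi_M$ on a
$G$-manifold $M$ generates the action of $e^{-t\xi}$. The gradient of $h\in C^\infty(G)$ is
defined by $\ip{\xi,\nabla h(g)}=\frac{d}{dt}\big|_{t=0}h(e^{t\xi}g)$. For a class function
$h$ and a moment map $\Phi$, the moment map condition gives
\begin{equation}\label{mom}
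\{h\circ\Phi,-\}=(\nabla h(\Phi))_M .
\end{equation}
Let $e_a^{i,L},e_a^{i,R}$ be the left- and right-invariant vector fields on the $i$-th factor
of $\D=G\times G$. The bivector of the double is
\begin{equation}\label{PD}
P_\D=\frac12\sum_a\Big(e_a^{1,R}\wedge e_a^{1,L}-e_a^{2,R}\wedge e_a^{2,L}
+e_a^{1,L}\wedge(e_a^{2,L}+e_a^{2,R})+e_a^{1,R}\wedge(e_a^{2,L}-e_a^{2,R})\Big).
\end{equation}
The ball $\disk_\alpha=\disk(x_\alpha)$ has a quasi-Poisson bivector $P_{\disk_\alpha}$ with
moment map $E_\alpha$ \cite[Proposition 2.13]{FF}, whose explicit form we shall not need.
If $\Theta_\alpha$ generates the rotation $v_\alpha\mapsto e^{\ic t}v_\alpha$, then
\begin{equation}\label{Pz}
\begin{aligned}
P_{\uz}={}&P_\D+\sum_\alpha P_{\disk_\alpha}
+\sum_{\alpha<\beta}z_{\alpha\beta}\,\Theta_\alpha\wedge\Theta_\beta\\
&-\frac12\sum_a\Big(\sum_\alpha(e_a)_\D\wedge(e_a)_{\disk_\alpha}
+\sum_{\alpha<\beta}(e_a)_{\disk_\alpha}\wedge(e_a)_{\disk_\beta}\Big),
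\end{aligned}
\end{equation}
with arbitrary real $z_{\alpha\beta}$. We set $X_H=\{-,H\}$ and
\[
\fH=\{h(A)\mid h\in C^\infty(G)^G\},\qquad \fF=\Psi^*\big(C^\infty(\cM_d)^G\big).
\]

\begin{proposition}[{\cite[Propositions 3.5, 3.8, Theorems 4.1, 4.5]{FF}}]\label{P:FF}
For every $\uz$, the triple $(\cM_d,P_{\uz},\Phi)$ is a non-degenerate Hamiltonian
quasi-Poisson manifold, and hence a quasi-Hamiltonian manifold. The flow of $h(A)\in\fH$ is
\begin{equation}\label{flow}
(A,B,v)\mapsto(A,Be^{-t\nabla h(A)},v).
\end{equation}
The ring $\fF$ is a Poisson algebra whose center contains $\fH$.
\end{proposition}

The gradient $\nabla h(A)$ is fixed by $G_A$, so it lies in $\ft_A$. The gradients of
$\Re\tr A^k$ and $\Im\tr A^k$, $1\le k\le n$, already span $\ft_A$, because their complex
span contains $A,\dots,A^n$ and hence all polynomials in $A$. The joint orbit of the reduced
flows through $[m]$ is therefore
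\begin{equation}\label{orb}
\cO_m=\{[(A,B\tau,v)]\mid\tau\in T_A\}.
\end{equation}
The \emph{trace polynomials} form the subring $\fF_{\tr}\subset\fF$ generated by the real and
imaginary parts of
\begin{equation}\label{trace}
\tr W,\qquad v_\alpha^\dagger Wv_\beta,
\end{equation}
where $W$ runs over all products of copies of $A$ and $\tilde B$, including the empty product.

\subsection{Symplectic leaves and the notion of integrability}

For a conjugacy class $C\subset G$, the connected components of the orbit type strata of
$\Phi^{-1}(C)/G$ are symplectic manifolds \cite[Theorem 2.9]{HJS}. The proof of that theorem
identifies this quotient with an ordinary symplectic quotient, to which \cite{SL} applies.
These manifolds are the \emph{symplectic leaves} of $\cM_d^\red$. For $H\in C^\infty(\cM_d)^G$,
the flow of $X_H$ preserves $\Phi$ and the isotropy groups, and on each leaf it induces the
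Hamiltonian flow of the restriction of $H$. We use the same symbol for an invariant function
and for its restriction to a leaf.

A ring of smooth functions has functional dimension $\ddim=k$ if the differentials of its
elements span a $k$-dimensional space at every point of a dense open set.

\begin{definition}[cf.\ {\cite[\S4.3]{FF}}]\label{D:Int}
Let $\fH\subset\fF$ be Poisson algebras of functions on a Poisson manifold $N$, with
$\{\fH,\fF\}=0$. They form an \emph{integrable system of rank $r$} if $\ddim\fH=r$,
$\ddim\fF=\dim N-r$, and the Hamiltonian vector fields of $\fH$ are complete and span an
$r$-dimensional space at every point of a dense open set. The system is \emph{Liouville
integrable} if $2r$ is the maximal rank of the Poisson tensor, and \emph{degenerate} if $2r$
is smaller.
\end{definition}

\section{Generic regularity on the level sets of the moment map}\label{S:Reg}

Let $Z$ be the kernel of the $G$-action on $\cM_d$, with Lie algebra $\fz$. It is trivial for
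$d\ge1$ and equals $\UU(1)\one_n$ for $d=0$. A point $m$ is \emph{simple} if $G_m=Z$. The simple
points form an open set $\cM_{d*}$, and for a conjugacy class $C$ we put
\[
X_C=\Phi^{-1}(C)\cap\cM_{d*}.
\]
Let $K_m=G_{\Psi(m)}$ be the group of unitary matrices that commute with $A,\tilde B$ and
fix all $v_\alpha$. It contains $G_m$. By Schur's lemma, applied to the orthogonal complement
of the subspace generated from the $v_\alpha$ by $A$ and $\tilde B$,
\begin{equation}\label{K}
K_m\simeq\UU(p_1)\times\dots\times\UU(p_I)
\end{equation}
for some $I\ge0$ and $p_i\ge1$.

\begin{theorem}\label{T:Reg}
Suppose that $d\ge1$, or that $d=0$ and $C$ is not central. Then the points at which $A$ is
regular and $K_m=Z$ form a dense open subset of $X_C$.
\end{theorem}

We prepare the proof by three lemmas. They involve the linear map
\[
\delta_m:\fk_m\to\g_A,\qquad \delta_m(\xi)=\xi-B^{-1}\xi B,
\]
on the Lie algebra of $K_m$. Its values lie in $\g_A$ because $\xi$ commutes with $A$ and
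$BAB^{-1}$. Its kernel is $\g_m$.

\begin{lemma}\label{L:lin}
Let $\xi\in\g$ and $\zeta\in\g_A$. If
$\ip{\xi,d\Phi\,\Phi^{-1}}=\ip{\zeta,dA\,A^{-1}}$ on $T_m\cM_d$, then $\xi\in\fk_m$ and
$\zeta=\delta_m(\xi)$.
\end{lemma}

\begin{proof}
We evaluate the identity on variations of the factors of \eqref{I2}, with $\eta\in\g$ arbitrary.
The curve $(e^{t\eta}Ae^{-t\eta},Be^{-t\eta},v)$ keeps $\tilde B$ fixed and gives
$\ip{\xi,\eta-\Ad_A\eta}=\ip{\zeta,\eta-\Ad_A\eta}=0$. Thus $\xi$ commutes with $A$. The curve
$(A,e^{t\eta}B,v)$ then gives $\ip{\xi,\eta-\Ad_{\tilde B}^{-1}\eta}=0$, so $\xi$ commutes with
$\tilde B$. In the same way, the curves $v_\alpha\mapsto e^{t\eta}v_\alpha$ show successively
that $\xi$ commutes with $E_1,\dots,E_d$.

If $v_\alpha\ne0$, then $E_\alpha-\one_n$ is a non-zero multiple of $v_\alpha v_\alpha^\dagger$,
since $0<|x_\alpha||v_\alpha|^2<2\pi$. Hence $\xi v_\alpha\in\CC v_\alpha$. The curve
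$v_\alpha\mapsto e^tv_\alpha$ gives $v_\alpha^\dagger\xi v_\alpha=0$, and so $\xi v_\alpha=0$.
This proves $\xi\in\fk_m$.

Finally, for $\eta\in\g_A$ the curve $(e^{t\eta}A,B,v)$ has
$\dot\Phi\Phi^{-1}=\eta-\Ad_A\Ad_B\eta$. It gives $\ip{\delta_m(\xi),\eta}=\ip{\zeta,\eta}$,
whence $\zeta=\delta_m(\xi)$.
\end{proof}

Taking $\zeta=0$, we see that at a simple point the image of $d\Phi\,\Phi^{-1}$ is $\fz^\perp$.
In other words, $\Phi$ is a submersion there, into $G$ if $d\geq 1$ and into $\SU(n)$ if $d=0$.
So $X_C$ is a manifold, $T_mX_C\supset\ker d\Phi$, and, if $X_C\neq\emptyset$,
\begin{equation}\label{dimX}
\dim X_C/G=2nd+\dim C+2\dim Z.
\end{equation}
The number of distinct eigenvalues of $A$ is bounded and lower semicontinuous. It is therefore
locally constant on a dense open subset $U\subset X_C$.

\begin{lemma}\label{L:ss}
For $m\in U$ we have $\fs_A\subset\delta_m(\fk_m)$.
\end{lemma}

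\begin{proof}
Along a smooth curve in $X_C$ through $m$ we can write $A(t)=\sum_ia_i(t)Q_i(t)$, with smooth
eigenvalues $a_i$ and smooth spectral projections $Q_i$. Differentiating $Q_i^2=Q_i$ gives
$Q_j\dot Q_iQ_j=0$ for all $i,j$. Hence each diagonal block $Q_j\dot AA^{-1}Q_j$ is a multiple of
$Q_j$. For $\zeta\in\fs_A$, the covector $\ip{\zeta,dA\,A^{-1}}$ thus vanishes on $T_mX_C$, and in
particular on $\ker d\Phi$. It is then of the form $\ip{\xi,d\Phi\,\Phi^{-1}}$, and Lemma
\ref{L:lin} applies.
\end{proof}

\begin{lemma}\label{L:cen}
Under the assumptions of Theorem \ref{T:Reg}, the points $m\in U$ with
$\delta_m(\fk_m)\cap\ft_A=0$ are dense in $X_C$.
\end{lemma}

\begin{proof}
Fix a point of $U$, and enclose the $s$ distinct eigenvalues of its first component in disjoint
open arcs. Let $W\subset G$ be the open set of matrices with spectrum in the union of these arcs.
For $A\in W$, let $Q_i(A)$ be the spectral projection belonging to the $i$-th arc. It depends
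smoothly and equivariantly on $A$. The torus $T=\UU(1)^s$ acts on the open set $\{A\in W\}$ of
$\cM_d$ by
\[
(A,B,v)\mapsto(A,B\,t(A),v),\qquad t(A)=\sum_it_iQ_i(A).
\]
This action commutes with that of $G$ and preserves $\Phi$ and $G_m$. So the compact connected
group $G\times T$ acts on the manifold $X'=X_C\cap\{A\in W\}$. By the principal orbit theorem
\cite[\S2.8]{DK}, there is a dense set of $m\in X'$ whose isotropy group in $G\times T$ acts
trivially on the normal space of the orbit in $X'$. Take such an $m$ close to the chosen point,
so that $m\in U$ and $A$ has exactly one distinct eigenvalue in each arc. Put $\mu=\Phi(m)$.

Let $(g,t)\in G\times T$ fix $m$, and let $\varphi$ be its derivative on $T_m\cM_d$. We compute the
trace of $\varphi$ on $N=T_mX'/(\g\cdot m)$ in two ways. On the one hand, $\varphi$ fixes the
generators of the $T$-action and is trivial on the normal space. All its eigenvalues on $N$ are
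then $1$, and its trace is the dimension \eqref{dimX}.

On the other hand, $g$ commutes with $\mu$, and we have the following three facts.
\begin{itemize}
\item In the right trivialization of $T_m\cM_d$, the map $\varphi$ is block triangular. Its
diagonal blocks are $\Ad_g$, $\Ad_g$ and $d$ copies of $g$.
\item On $\g\cdot m\simeq\fz^\perp$ it acts by $\Ad_g$.
\item The map $d\Phi\,\Phi^{-1}$ identifies $T_m\cM_d/T_mX'$ with $\fz^\perp/\g_\mu^\perp$, and
there $\varphi$ again acts by $\Ad_g$.
\end{itemize}
Subtracting the last two traces from the first and comparing with \eqref{dimX}, we obtain
\[
2\dim Z+2d\,\Re\tr g+\tr\big(\Ad_g|_{\g_\mu^\perp}\big)=2\dim Z+2nd+\dim\g_\mu^\perp .
\]
The trace of an orthogonal map is at most the dimension, with equality only for the identity.
If $d\ge1$, this forces $g=\one_n$. If $d=0$, it shows that $\Ad_g$ fixes all off-diagonal blocks
with respect to the eigenspaces of $\mu$. There are at least two eigenspaces, so $g$ is scalar.
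In both cases $g\in Z$, and consequently $t(A)=\one_n$.

Now let $\xi\in\fk_m$ be such that $\zeta=\delta_m(\xi)\in\ft_A$. Then $\xi$ and $\zeta$ commute and
$B^{-1}\xi B=\xi-\zeta$. Hence $e^{u\xi}Be^{u\zeta}e^{-u\xi}=B$ for all $u\in\R$. Since
$e^{u\zeta}=t(A)$ for some $t\in T$, the pair $(e^{u\xi},t)$ fixes $m$. We conclude that
$e^{u\zeta}=\one_n$ for all $u$, that is, $\zeta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Reg}]
Both conditions are open, so it suffices to verify them at a point $m$ as in Lemma \ref{L:cen}.
By Lemmas \ref{L:ss} and \ref{L:cen}, we have $\delta_m(\fk_m)=\fs_A$ there. Let $K_m$ act on $G_A$ by
\[
k\cdot y=(B^{-1}kB)\,y\,k^{-1}.
\]
The isotropy group of $\one_n$ is $G_m=Z$, and the orbit map $k\mapsto B^{-1}kBk^{-1}$ has derivative
$-\delta_m$ at the identity. Composing the orbit map with the projection onto the Abelian group
$G_A/S_A$ gives a homomorphism with zero derivative. It is trivial because $K_m$ is connected.
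The orbit is therefore a compact submanifold of the connected manifold $S_A$, of the same
dimension. It follows that
\begin{equation}\label{diffeo}
K_m/Z\ \text{ is diffeomorphic to }\ S_A\simeq\prod_i\SU(\kappa_i),
\end{equation}
and in particular $K_m/Z$ is simply connected. By \eqref{K}, its fundamental group is $\Z^I$ if
$d\ge1$, and $\Z^I/\Z(p_1,\dots,p_I)$ if $d=0$. In the first case we must have $I=0$, and in the
second $I=1$ and $p_1=1$. Thus $K_m=Z$. By \eqref{diffeo}, $S_A$ is a point, so $A$ is regular.
\end{proof}

The case excluded from the theorem is that of the clock and shift matrices.

\begin{lemma}\label{L:clock}
Let $d=0$, $C=\{\epsilon\one_n\}$ and $m\in X_C$. Then $\epsilon$ is a primitive $n$-th root of
unity and $A$ is regular. For $\tau\in T_A$, the pair $(A,B\tau)$ is conjugate to $(A,B)$ if and
only if $\det\tau=1$.
\end{lemma}

\begin{proof}
We have $AB=\epsilon BA$ and $\epsilon^n=1$. Let $k$ be the order of $\epsilon$. The matrices $A^k$
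and $B^k$ commute with $A$ and $B$, so they are scalar. If $e$ is a unit eigenvector of $A$, then
$e,Be,\dots,B^{k-1}e$ are eigenvectors with distinct eigenvalues, and they span an invariant
subspace. Hence $k=n$ and $A$ is regular. In this basis we see that the scalars $A^n$ and $B^n$
determine the pair up to conjugation, and that $(B\tau)^n=(\det\tau)B^n$.
\end{proof}

\section{Integrability on arbitrary symplectic leaves}\label{S:Leaves}

We now pass from simple points to arbitrary points of $\cM_d$.

\subsection{Block decomposition}

Regard $(A,B)$ as a unitary representation of the free group on two generators. Split off the
subrepresentation generated by the $v_\alpha$, and decompose its orthogonal complement into
irreducibles. Up to the action of $G$, this gives
\begin{equation}\label{dec}
m=m_0\oplus m_1^{\oplus k_1}\oplus\dots\oplus m_J^{\oplus k_J},\qquad n=n_0+\sum_{j=1}^Jk_jn_j .
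\end{equation}
Here $m_0=(A_0,B_0,v)$ is a simple point of the space $\cM_d$ for $\UU(n_0)$. It is omitted, and
$n_0=0$, if all $v_\alpha$ vanish. For $j\ge1$, the $m_j=(A_j,B_j)$ are pairwise inequivalent simple
points of the spaces $\cM_0$ for $\UU(n_j)$. Let $C_j\subset\UU(n_j)$ be the conjugacy class of
$\Phi(m_j)$, and put $k_0=1$. We call the $j$-th block \emph{exceptional} if $j\ge1$ and $C_j$ is central.

\begin{lemma}\label{L:prod}
Let $\cS$ be the leaf through $[m]$. The direct sum \eqref{dec} induces a diffeomorphism from a
neighbourhood of $([m_0],\dots,[m_J])$ in $\prod_jX_{C_j}/\UU(n_j)$ onto a neighbourhood of $[m]$
in $\cS$. In particular, the data $(n_j,k_j,C_j)$ are constant on $\cS$, up to reordering the
indices $j\ge1$, and
\begin{equation}\label{dimS}
\dim\cS=2n_0d+\dim C_0+\sum_{j=1}^J(2+\dim C_j).
\end{equation}
\end{lemma}

\begin{proof}
By Schur's lemma, $H:=G_m$ is the group $\prod_{j\ge1}\UU(k_j)$ acting on the multiplicity spaces.
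The fixed point set of $H$ consists of all direct sums $\bigoplus_j(m_j')^{\oplus k_j}$ with the same
block sizes. The points with isotropy group exactly $H$ form an open subset of it. The orbit type
stratum of $\cM_d^\red$ through $[m]$ is the quotient of this subset by the free action of the
compact group $N(H)/H$, where $N(H)$ is the normalizer \cite[\S2.6]{DK}. The identity component of
this group is $\UU(n_0)\times\prod_{j\ge1}\UU(n_j)/\UU(1)$. So the direct sum identifies the stratum
locally with the product of the quotients of the sets of simple points.

Let $C$ be the class of $\Phi(m)$. By the continuity of eigenvalues, a nearby direct sum has its
moment map value in $C$ if and only if $\Phi(m_j')\in C_j$ for all $j$. This proves the first claim,
and \eqref{dimS} follows from \eqref{dimX}.
\end{proof}

\subsection{The rank and the constants of motion}

\begin{theorem}\label{T:Main}
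Let $\cS$ be any symplectic leaf of $\cM_d^\red$, with block data $(n_j,k_j,C_j)$. For every $\uz$,
the pair $(\fH,\fF)$ is an integrable system on $\cS$ of rank
\[
r=n_0+\sum_{j=1}^Jr_j,\qquad
r_j=\begin{cases}1&\text{if }C_j\text{ is central},\\ n_j&\text{otherwise}.\end{cases}
\]
The trace polynomials \eqref{trace} already satisfy $\ddim\fF_{\tr}=\dim\cS-r$ on $\cS$. On a dense
open subset of $\cS$, the orbits of the commuting flows are $r$-dimensional tori, and they coincide
locally with the joint level sets of $\fF_{\tr}$.
\end{theorem}

\begin{proof}
Call $[m]\in\cS$ \emph{generic} if
\begin{enumerate}
\item[(i)] every $A_j$ is regular, and $K_{m_j}=G_{m_j}$ for every non-exceptional block;
\item[(ii)] the spectra of $A_0,\dots,A_J$ are pairwise disjoint.
\end{enumerate}
These are open conditions. By Lemma \ref{L:prod}, Theorem \ref{T:Reg} and Lemma \ref{L:clock},
condition (i) holds on a dense set. Multiplying the $A_j$, $j\ge1$, by phases close to $1$ preserves
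$\cS$ and (i), and suitable phases achieve (ii). So the generic points form a dense open set. Fix
one of them. Then $T_A=\prod_jT_{A_j}$, and $T_{A_j}$ is the full centralizer of $A_j$ in $\UU(n_j)$.

\smallskip
\emph{The orbits.} Suppose that $g\cdot m=(A,B\tau,v)$ with $g\in G$ and $\tau=(\tau_j)\in T_A$.
Since $g$ commutes with $A$, it preserves each summand $m_j^{\oplus k_j}$, by (ii). Two unitary
representations are equivalent if their $k_j$-fold multiples are. Hence for each $j$ there is
$g_j\in\UU(n_j)$ whose action on $m_j$ replaces $B_j$ by $B_j\tau_j$ and fixes the other components.
Such a $g_j$ fixes $\Psi(m_j)$. For a non-exceptional block, (i) gives $g_j\in G_{m_j}$, and so
$\tau_j=\one_{n_j}$. For an exceptional block, the necessary and sufficient condition is
$\det\tau_j=1$, by Lemma \ref{L:clock}. The orbit $\cO_m$ of \eqref{orb} is thus an embedded torus of
dimension $r$.

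The Hamiltonian vector fields of $\fH$ span its tangent space, and they are complete by \eqref{flow}.
As $\cS$ is symplectic, we obtain $\ddim\fH=r$.

\smallskip
\emph{The level sets.} The elements of $\fF$ are constant on $\cO_m$. Conversely, let $[m']\in\cS$ be
close to $[m]$, and suppose that all trace polynomials agree at $m$ and $m'$. By Lemma \ref{L:prod},
we may take $m'=\bigoplus_j(m_j')^{\oplus k_j}$ with $m_j'$ close to $m_j$. By Lemma \ref{L:sep}, there
is $g\in G$ with $g\cdot\Psi(m')=\Psi(m)$. The eigenvalues of $A_j'$ are close to those of $A_j$ and
belong to the spectrum of $A$. Hence $A_j'$ and $A_j$ have the same spectrum, and (ii) shows that $g$
preserves each summand. As before, $\Psi(m_j')$ is then equivalent to $\Psi(m_j)$ for every $j$.

After conjugating the blocks we have $\Psi(m'_j)=\Psi(m_j)$. This means that $B_j^{-1}B_j'$ commutes
with $A_j'=A_j$, so it lies in $T_{A_j}$. Therefore $[m']\in\cO_m$. Lemma \ref{L:rank} now gives
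$\ddim\fF_{\tr}=\ddim\fF=\dim\cS-r$. The remaining requirements of Definition \ref{D:Int} follow from
Proposition \ref{P:FF}.
\end{proof}

A non-central class in $\UU(n_j)$ has dimension at least $2(n_j-1)$. By \eqref{dimS}, the system on
$\cS$ is therefore Liouville integrable exactly when $2n_0(d-1)+\dim C_0=0$ and every non-central
$C_j$, $j\ge1$, has this minimal dimension. On all other leaves it is degenerate.

\begin{corollary}\label{C:Free}
Let $d\ge1$.
\begin{enumerate}
\item[(a)] On every leaf in $\cM_{d*}^\red$ the reduced system has rank $n$. It is degenerate unless
$d=1$ and the class of $\Phi$ is central.
\item[(b)] The pair $(\fH,\fF)$ is an integrable system of rank $n$ on the Poisson manifold
$\cM_{d*}^\red$, and $\ddim\fF_{\tr}=\dim\cM_{d*}^\red-n$. It is degenerate unless $n=d=1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) is the case $J=0$ of the theorem. For (b), consider the open set on which $A$ is regular and
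$K_m$ is trivial. It is dense in every $X_C$, and hence in $\cM_{d*}$. At its points, the proof above
shows that $\cO_m$ is an $n$-dimensional torus. By Lemma \ref{L:sep}, $\cO_m$ is also the joint level
set of $\fF_{\tr}$ in $\cM_{d*}^\red$. We apply Lemma \ref{L:rank}, and note that the differentials of
$\fH$ never span more than $n$ dimensions. The last assertion follows from \eqref{dimX}, since the
largest leaves have dimension $2nd+n(n-1)$.
\end{proof}

\subsection{The list of the leaves}

We next determine which leaves occur. This is not needed for Theorem \ref{T:Main}. Put
$c(m)=\sum_\alpha x_\alpha|v_\alpha|^2$, so that $\det\Phi=e^{\ic c}$.

\begin{proposition}\label{P:List}
\begin{enumerate}
\item[(a)] For $d\ge1$, the leaves in $\cM_{d*}^\red$ are the sets
\[
\cS(C,c)=\{m\in X_C\mid c(m)=c\}/G,\qquad e^{\ic c}=\det C,\quad -2\pi d_-<c<2\pi d_+ .
\]
Thus $X_C/G$ consists of $d$ leaves if $\det C\ne1$, and of $d-1$ leaves if $\det C=1$.
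\item[(b)] For $d=0$ and $C\subset\SU(n)$, the space $X_C/G$ is a single leaf, except that it is empty
when $C=\{\epsilon\one_n\}$ and $\epsilon$ is not a primitive $n$-th root of unity.
\item[(c)] An arbitrary leaf is determined by the leaves through its blocks and by the multiplicities
$k_j$. Every choice of these with $n_0+\sum_{j\geq 1}k_jn_j=n$ occurs.
\end{enumerate}
\end{proposition}

\begin{proof}
The function $c$ is locally constant on $\Phi^{-1}(C)$. For $d\ge1$, a simple point has some
$v_\alpha\ne0$, which puts $c(m)$ in the stated open interval.

\emph{Existence.} Given such a $c$ and $\mu\in C$, choose non-zero $v_\alpha$ with
$\sum_\alpha x_\alpha|v_\alpha|^2=c$. Then $\nu=\mu(E_1\cdots E_d)^{-1}$ lies in $\SU(n)$. Take an
orthonormal eigenbasis of $\nu$, with eigenvalues $\nu_1,\dots,\nu_n$. Let $B$ be the cyclic shift of
this basis and $A=\diag(a_1,\dots,a_n)$ with $a_i=\nu_1\cdots\nu_i$. Then $ABA^{-1}B^{-1}=\nu$, and this
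remains true when $B$ is conjugated by a diagonal unitary matrix. The matrix $B$ is regular and its
eigenvectors have no zero entries. After a generic such conjugation, $v_1$ is therefore a cyclic
vector for $B$, and $m$ is simple.

For $d=0$, take $\nu=\mu$ and list equal eigenvalues consecutively. In the cases claimed to be
non-empty, the cyclic sequence $(a_i)$ has no proper period. The matrices $B^kAB^{-k}$ then generate
all diagonal matrices, so $(A,B)$ is irreducible. The empty cases follow from Lemma \ref{L:clock}.

\emph{Connectedness.} Project the set $\{\Phi=\mu,\ c(m)=c\}$ to
$\{v\mid\sum_\alpha x_\alpha|v_\alpha|^2=c\}$. The target is connected, being a continuous image of the
product of a convex set and spheres. The projection is proper and surjective, and its fibers are fibers
of the commutator map of $\UU(n)$. These are connected. Indeed, they arise from fibers of the commutator
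map of $\SU(n)$ through multiplication by phases, and moment maps of compact connected quasi-Hamiltonian
$\SU(n)$-manifolds have connected fibers \cite[Theorem 7.2]{AMM}. So our set defines a connected
component of $\Phi^{-1}(C)/G$. Each component of a symplectic quotient by a compact group has a unique
open orbit type stratum, which is connected and dense \cite[Theorem 5.9 and Remark 5.10]{SL}. The simple
points form a non-empty open stratum, and (a) and (b) follow.

For (c), fix leaves $\cS_0,\dots,\cS_J$ for the blocks. In $\prod_j\cS_j$, the tuples for which
$[m_1],\dots,[m_J]$ are distinct form the complement of finitely many closed submanifolds of codimension
at least $2$. Their direct sums thus form a non-empty connected subset of one leaf, which is open by
Lemma \ref{L:prod}. Every leaf is a disjoint union of such sets, so it is one of them.
\end{proof}

In particular, $\Phi(\cM_{d*})=\UU(n)$ for $d\ge2$, while $\Phi(\cM_{1*})=\UU(n)\setminus\SU(n)$. This
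answers a question raised in \cite[Remark 5.6]{FF}.

\section{The real form of the spin RS system}\label{S:RS}

Let $d\ge1$ and $q=e^{\ic\gamma}$, with any real $\gamma$. By Proposition \ref{P:List}, the leaves of
$\cM_{d*}^\red$ on which $\Phi=q\one_n$ are the $2nd$-dimensional manifolds
\begin{equation}\label{Sl}
\cS_l=\cS(\{q\one_n\},\,n\gamma+2\pi l),\qquad l\in\Z,\quad -2\pi d_-<n\gamma+2\pi l<2\pi d_+ .
\end{equation}
If $q^k\ne1$ for $k=1,\dots,n$, then $G$ acts freely on $\Phi^{-1}(q\one_n)$, and for $d\geq 2$ the
quotient is the phase space of the spin RS model \cite[\S6]{FF}. It is the disjoint union of the $d$
leaves \eqref{Sl}. The results below do not require this restriction on $q$.

\subsection{Degenerate integrability}

Let $\fH_{\tr}$ be the ring generated by the real and imaginary parts of the $\tr A^k$. Let $\fI$ be
generated by $\fH_{\tr}$, the real and imaginary parts of the $v_\alpha^\dagger A^kv_\beta$, and the
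real-analytic functions of $(x_\alpha|v_\alpha|^2)_\alpha\in(-2\pi,2\pi)^d$. This is a Poisson algebra
whose center contains $\fH_{\tr}$ \cite[Proposition C.1]{FF}.

\begin{theorem}\label{T:Conj}
On every leaf $\cS_l$, the pair $(\fH_{\tr},\fI)$ is an integrable system of rank $n$. It is degenerate
for $d\ge2$.
\end{theorem}

\begin{proof}
On $\Phi^{-1}(q\one_n)$ we have $\tilde B=q^{-1}E_1\cdots E_dA$, so $(A,v)$ determines $\Psi(m)$. By Lemma
\ref{L:sep}, the rings $\fI$ and $\fF_{\tr}$ have the same joint level sets on $\cS_l$. Theorem
\ref{T:Main} and Lemma \ref{L:rank} give $\ddim\fI=2nd-n$. The Hamiltonian vector fields of $\fH_{\tr}$
and of $\fH$ span the same spaces, as noted before \eqref{orb}.
\end{proof}

\subsection{A larger commuting family}

Define unitary matrices on $\cM_d$ by
\begin{equation}\label{L}
L_0=\tilde B,\qquad L_\alpha=E_\alpha^{-1}L_{\alpha-1}\quad(1\le\alpha\le d),
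\end{equation}
so that $\Phi=AL_d^{-1}$. The class functions of $L_0$ are the elements of $\fH$.

\begin{proposition}\label{P:Bend}
For every $\uz$ and every class function $h$, the flow of $H=h(L_\alpha)$ multiplies
$B,v_1,\dots,v_\alpha$ from the left by $e^{-t\nabla h(L_\alpha)}$ and fixes the other variables. The
class functions of $L_0,\dots,L_d$ are in involution.
\end{proposition}

\begin{proof}
Let $G\times G$ act on $\D$ by $(g_1,g_2)\cdot(A,B)=(g_1Ag_1^{-1},g_2Bg_1^{-1})$. The generators of the two
factors are
\[
\rho_{-1}(e_a)=e_a^{1,L}-e_a^{1,R}+e_a^{2,L},\qquad\rho_0(e_a)=-e_a^{2,R},
\]
and their sum is $(e_a)_\D$. From \eqref{PD} we find
\[
P':=P_\D+\frac12\sum_a\rho_{-1}(e_a)\wedge\rho_0(e_a)
=\frac12\sum_a\Big(e_a^{1,R}\wedge e_a^{1,L}+(e_a^{1,L}+e_a^{1,R})\wedge e_a^{2,L}\Big).
\]
In the variables $(a_1,a_2)=(AB^{-1},B)$, this is the bivector
$\frac12\sum_a(e_a^{1,L}\wedge e_a^{2,R}+e_a^{1,R}\wedge e_a^{2,L})$ of the unfused double
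\cite[\S5]{AKSM}. The latter is a Hamiltonian quasi-Poisson $G\times G$-manifold with moment map
$(a_1a_2,a_1^{-1}a_2^{-1})=(A,\tilde B^{-1})$.

Put $\rho_\beta(\xi)=\xi_{\disk_\beta}$ for $\beta\ge1$, and $\rho=\rho_0+\dots+\rho_\alpha$. Fusing the
actions $\rho_0,\dots,\rho_\alpha$ \cite[\S5]{AKSM} produces the bivector
\[
P^{(\alpha)}=P'+\sum_{1\le\beta\le\alpha}P_{\disk_\beta}
-\frac12\sum_a\sum_{0\le i<j\le\alpha}\rho_i(e_a)\wedge\rho_j(e_a),
\]
for which the action $\rho$ has the moment map $\tilde B^{-1}E_1\cdots E_\alpha=L_\alpha^{-1}$. By
\eqref{Pz}, the difference $P_{\uz}-P^{(\alpha)}$ consists of the $P_{\disk_\beta}$ with $\beta>\alpha$
and of wedge products of the vector fields $\rho_{-1}(e_a)$, $\rho(e_a)$, $\rho_\beta(e_a)$ with
$\beta>\alpha$, and $\Theta_1,\dots,\Theta_d$. All these terms annihilate $dH$. The class function
$g\mapsto h(g^{-1})$ has gradient $-\nabla h(g^{-1})$, so \eqref{mom} gives
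$X_H=\rho(\nabla h(L_\alpha))$.

This vector field fixes $L_\beta$ for $\beta\ge\alpha$ and conjugates $L_\beta$ for $\beta<\alpha$. Both
assertions follow.
\end{proof}

\subsection{Action-angle variables}

Let $\Lambda$ be the set of non-decreasing sequences $\lambda:\Z\to\R$ with
$\lambda_{j+n}=\lambda_j+2\pi$, and put
\[
|\lambda|=\lambda_1+\dots+\lambda_n,\qquad\Delta(\lambda)=\diag(e^{\ic\lambda_1},\dots,e^{\ic\lambda_n}).
\]
Every $L\in G$ is conjugate to some $\Delta(\lambda)$, and we then say that $\lambda$ \emph{labels} $L$.
The label is unique up to shifts of the index $j$. It is determined by the choice of $|\lambda|$ among
the arguments of $\det L$, and it depends continuously on $L$ and $|\lambda|$. We write
$\lambda\prec_x\lambda'$ if, for all $j$,
\[
\lambda_j<\lambda_j'<\lambda_{j+1}\quad\text{when }x>0,\qquad\quad
\lambda_{j-1}<\lambda_j'<\lambda_j\quad\text{when }x<0,
\]
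and $\lambda\preceq_x\lambda'$ for the corresponding weak inequalities. If $\lambda$ is strictly increasing
and $s=|\lambda'|-|\lambda|$ lies in $(-2\pi,2\pi)$, we define
\begin{equation}\label{w}
w_j(\lambda,\lambda';x)=\frac{s}{x\sin\frac s2}\,\sin\frac{\lambda_j'-\lambda_j}{2}
\prod_{\substack{1\le k\le n\\ k\ne j}}
\frac{\sin\frac{\lambda_k'-\lambda_j}{2}}{\sin\frac{\lambda_k-\lambda_j}{2}},\qquad 1\le j\le n,
\end{equation}
extended by continuity at $s=0$. The next lemma is proved in Appendix \ref{S:App}.

\begin{lemma}\label{L:one}
Let $\lambda\in\Lambda$ be strictly increasing.
\begin{enumerate}
\item[(a)] For $u\in\disk(x)$, let $\lambda'$ be the label of $e^{\ic xuu^\dagger}\Delta(\lambda)$ with
$|\lambda'|-|\lambda|=x|u|^2$. Then $\lambda\preceq_x\lambda'$ and $|u_j|^2=w_j(\lambda,\lambda';x)$.
\item[(b)] If $\lambda\prec_x\lambda'$, then all $w_j(\lambda,\lambda';x)$ are positive. The vector
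$u=(\sqrt{w_j})_j$ lies in $\disk(x)$, and the label associated with it in (a) is $\lambda'$.
\end{enumerate}
\end{lemma}

Let $[m]\in\cS_l$. Choose a label $\lambda^d$ of $L_d$, and then labels $\lambda^\alpha$ of the other
$L_\alpha$ such that $|\lambda^{\alpha-1}|-|\lambda^\alpha|=x_\alpha|v_\alpha|^2$. The matrix $L_0$ is
conjugate to $A=qL_d$, and $|\lambda^0|-|\lambda^d|=n\gamma+2\pi l$. Hence
\begin{equation}\label{close}
\lambda_j^0=\lambda_{j+l}^d+\gamma\qquad\text{for all }j\in\Z .
\end{equation}
We call $\boldsymbol\lambda=(\lambda^0,\dots,\lambda^d)$ a \emph{pattern} of $[m]$. It is unique up to
simultaneous shifts of the index $j$. Define
\begin{equation}\label{Pl}
\cP_l=\{\boldsymbol\lambda\in\Lambda^{d+1}\mid\eqref{close}\text{ holds and }
\lambda^\alpha\prec_{x_\alpha}\lambda^{\alpha-1}\text{ for }1\le\alpha\le d\}.
\end{equation}
This is an open convex polyhedron in $\R^{nd}$, with coordinates $\lambda_j^\alpha$, $0\le\alpha<d$,
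$1\le j\le n$. It is not empty. Indeed, by \eqref{Sl} we can write $n\gamma+2\pi l=\sum_\alpha s_\alpha$
with $0<\sgn(x_\alpha)s_\alpha<2\pi$, and then $\lambda_j^\alpha=(2\pi j+\sum_{\beta>\alpha}s_\beta)/n$
defines a point of $\cP_l$.

Let $\cS_l^\circ\subset\cS_l$ be the open set of points whose patterns lie in $\cP_l$. The pairs consisting
of a point of $\cS_l^\circ$ and one of its patterns form an infinite cyclic covering
$\hat\cS_l^\circ\to\cS_l^\circ$.

\begin{theorem}\label{T:AA}
For every $\uz$ and every leaf \eqref{Sl}, the following hold.
\begin{enumerate}
\item[(a)] There is a diffeomorphism
$(\boldsymbol\lambda,\theta):\hat\cS_l^\circ\to\cP_l\times(\R/2\pi\Z)^{nd}$ such that
\[
\{\theta_j^\alpha,\lambda_k^\beta\}=\delta_{\alpha\beta}\delta_{jk},\qquad
\{\lambda_j^\alpha,\lambda_k^\beta\}=\{\theta_j^\alpha,\theta_k^\beta\}=0\qquad(0\le\alpha,\beta<d).
\]
\item[(b)] The set $\cS_l^\circ$ is dense in $\cS_l$.
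\item[(c)] The real and imaginary parts of $\tr L_\alpha^k$, for $0\le\alpha<d$ and $1\le k\le n$, generate
a real-analytic Liouville integrable system on $\cS_l$. It contains the spin RS Hamiltonians $\Re\tr A$ and
$\Im\tr A$, and its flows do not depend on $\uz$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first describe the points of $\cS_l$ at which all $L_\alpha$ are regular. Let $\boldsymbol\lambda$ be a
pattern of such a point, and put
\[
\Delta_\alpha=\Delta(\lambda^\alpha),\qquad
u_\alpha=\Big(\sqrt{w_j(\lambda^\alpha,\lambda^{\alpha-1};x_\alpha)}\Big)_{j=1}^n .
\]
By Lemma \ref{L:one}(a), for $1\le\alpha\le d$ there are $g_\alpha\in G$ with
\begin{equation}\label{frames}
L_\alpha=g_\alpha\Delta_\alpha g_\alpha^{-1},\qquad v_\alpha=g_\alpha u_\alpha .
\end{equation}
Let $\Pi$ be the matrix of the cyclic permutation by $l$ steps for which $q\Pi\Delta_d\Pi^{-1}=\Delta_0$.
Then $g_0:=Bg_d\Pi^{-1}$ satisfies $L_0=g_0\Delta_0g_0^{-1}$. By \eqref{L}, the unitary matrices
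$U_\alpha=g_\alpha^{-1}g_{\alpha-1}$ obey
\begin{equation}\label{U}
e^{\ic x_\alpha u_\alpha u_\alpha^\dagger}\Delta_\alpha=U_\alpha\Delta_{\alpha-1}U_\alpha^{-1},
\qquad1\le\alpha\le d.
\end{equation}
In the gauge $g_d=\one_n$, the point takes the form
\begin{equation}\label{param}
A=q\Delta_d,\qquad B=U_d\cdots U_1\Pi,\qquad v_\alpha=U_d\cdots U_{\alpha+1}u_\alpha .
\end{equation}
Conversely, let $\boldsymbol\lambda\in\cP_l$. By Lemma \ref{L:one}(b), the equations \eqref{U} have unitary
solutions. For any solution, \eqref{param} is a point of $\Phi^{-1}(q\one_n)$ with pattern
$\boldsymbol\lambda$. It is simple, since $A$ is regular and diagonal and $v_d$ has no zero entry.

\smallskip
(a) For $\boldsymbol\lambda\in\cP_l$, no entry of any $u_\alpha$ vanishes. The $g_\alpha$ in \eqref{frames}
are then unique, and the $U_\alpha$ are smooth functions on $\hat\cS_l^\circ$. A solution
$U_\alpha^0(\boldsymbol\lambda)$ of \eqref{U} that is smooth on $\cP_l$ is obtained by taking as $k$-th
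column the normalized eigenvector proportional to
$(e^{\ic\lambda_k^{\alpha-1}}\one_n-\Delta_\alpha)^{-1}u_\alpha$, with a positive factor. The general
solution is
\[
U_{\alpha+1}=U_{\alpha+1}^0(\boldsymbol\lambda)\,
\diag(e^{-\ic\theta_1^\alpha},\dots,e^{-\ic\theta_n^\alpha}),\qquad0\le\alpha<d.
\]
So $(\boldsymbol\lambda,\theta)$ is a diffeomorphism, with inverse \eqref{param}.

Locally, $\lambda_j^\alpha$ is a class function of $L_\alpha$ with gradient $\ic Q$, where $Q$ is the
projection onto the $j$-th column of $g_\alpha$. By Proposition \ref{P:Bend}, for $\alpha<d$ its flow fixes
$\boldsymbol\lambda$, multiplies $g_0,\dots,g_\alpha$ from the left by $e^{-\ic tQ}$, and fixes the other
$g_\beta$. Its only effect on the $U_\beta$ is to multiply the $j$-th column of $U_{\alpha+1}$ by
$e^{-\ic t}$. This proves the first two bracket relations.

Up to an overall sign, the symplectic form is therefore
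$\sum d\theta_j^\alpha\wedge d\lambda_j^\alpha+\varpi$, where $\varpi$ involves only the
$d\lambda_j^\alpha$. Since $\varpi$ is closed, it is a 2-form on the convex set $\cP_l$, and so
$\varpi=\sum df_j^\alpha\wedge d\lambda_j^\alpha$ for some functions $f_j^\alpha$ on $\cP_l$. Replacing
$\theta_j^\alpha$ by $\theta_j^\alpha+f_j^\alpha$ gives the third relation.

\smallskip
(b) Consider the map
\[
\sigma(A,B,v_1,\dots,v_d)=(B^{-1}L_1B,\,B,\,v_2,\dots,v_d,\,B^{-1}v_1)
\]
from $\cM_d$ to the analogous space with parameters $(x_2,\dots,x_d,x_1)$. With $E'=B^{-1}E_1B$, its first
component is $(E')^{-1}A$, which shows that $\sigma$ is an equivariant diffeomorphism. It replaces $L_\alpha$
by $L_{\alpha+1}$ for $\alpha<d$, and $L_d$ by $(E')^{-1}L_d$. Hence it replaces $\Phi$ by
$(E')^{-1}\Phi E'$, and it identifies the two sets of simple points with $\Phi=q\one_n$. The first component
of $\sigma^\alpha(m)$ is conjugate to $L_\alpha(m)$. Applying Theorem \ref{T:Reg} to each iterate, we find
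that all $L_\alpha$ are regular on a dense open subset of $\cS_l$.

Write a point of this subset in the form \eqref{param}. By Lemma \ref{L:one}(a), its pattern satisfies the
weak form of the inequalities in \eqref{Pl}. Since $\cP_l\neq\emptyset$, the pattern is a limit of points of
$\cP_l$. The corresponding vectors $u_\alpha$ converge, by the continuity of \eqref{w}. The matrices in
\eqref{U} are regular, so their eigenvectors vary continuously, and we can choose solutions of \eqref{U} that
converge to the given $U_\alpha$. The resulting points \eqref{param} of $\cS_l^\circ$ converge to the given
point.

\smallskip
(c) Involutivity, completeness and independence of $\uz$ follow from Proposition \ref{P:Bend}. At a point of
$\cS_l^\circ$ all $L_\alpha$ are regular, so the differentials of our functions have the same span as the
$d\lambda_j^\alpha$. By (a) and (b), their functional dimension is $nd=\frac12\dim\cS_l$.
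\end{proof}

In these variables an element of $\fH$ is a function $h(\lambda^0)$. Its flow is
$\dot\theta_j^0=\partial h/\partial\lambda_j^0$, and all other coordinates are constant.

\section{Summary and open problems}\label{S:End}

We have shown that the reduction of the master system of \cite{FF} is integrable on every symplectic leaf of
$\cM_d^\red$ and on the Poisson manifold $\cM_{d*}^\red$. Its rank is given by \eqref{I4}, and trace
polynomials always give enough constants of motion. The spin RS model has in addition an explicit Liouville
extension with action-angle variables. This settles the first two problems listed in \cite[\S7]{FF}, as well
as the integrability conjecture of \cite[Appendix C]{FF}. (Conjecture C.2 of that paper, on compatible
brackets in the complex setting, is a separate matter and was proved in \cite{Fa}.) We have not addressed
the following questions.

\begin{enumerate}
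\item Can $\fH$ be extended to a real-analytic Liouville integrable system on every leaf? For a general class
$C$, the class functions of the $L_\alpha$ are too few.
\item Our statements are made leaf by leaf. The notion of stratified superintegrability in \cite{CJRX} also
imposes global conditions on how the strata fit together, and we make no claim about those.
\item The fibers over the boundary of $\cP_l$ remain to be described. For $d=1$, some of them are
three-spheres \cite{FD}.
\end{enumerate}

\appendix
\section{Auxiliary technical results}\label{S:App}

The first lemma is a classical fact about unitary invariants.

\begin{lemma}\label{L:sep}
If the functions \eqref{trace} agree at $m$ and $m'$, then $\Psi(m')\in G\cdot\Psi(m)$. If the functions
$\tr A^k$ and $v_\alpha^\dagger A^kv_\beta$, $k\ge0$, agree at $m$ and $m'$, then $(A',v')\in G\cdot(A,v)$.
\end{lemma}

\begin{proof}
By the Cayley--Hamilton theorem, $A^{-1}$ is a polynomial in $A$ whose coefficients are determined by the
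$\tr A^k$, and similarly for $\tilde B$. So the functions \eqref{trace} agree for all words $W$ in
$A^{\pm1},\tilde B^{\pm1}$. The assignment $Wv_\alpha\mapsto W'v_\alpha'$ preserves inner products. It
therefore extends to a unitary equivalence between the subrepresentations of the free group generated by the
vectors. Their orthogonal complements have equal characters, and hence are unitarily equivalent as well. The
second statement is proved in the same way, using words in $A^{\pm1}$ only.
\end{proof}

\begin{lemma}\label{L:rank}
Let $\mathfrak R$ be a ring of smooth functions on a manifold $N$. Suppose that, for every $y$ in a dense open
set, the joint level set of $\mathfrak R$ through $y$ coincides near $y$ with a submanifold of dimension $r$.
Then $\ddim\mathfrak R=\dim N-r$.
\end{lemma}

\begin{proof}
The dimension $k(y)$ of the span of the differentials is lower semicontinuous, so it is locally constant on a
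dense open set. At a point $y$ of this set, choose $k(y)$ elements of $\mathfrak R$ with independent
differentials. Near $y$, the differential of every element of $\mathfrak R$ lies in their span. The joint level
set of $\mathfrak R$ thus coincides near $y$ with that of the chosen functions, which is a submanifold of
dimension $\dim N-k(y)$. Hence $k(y)=\dim N-r$ on a dense open set.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:one}]
The computation is the one used for $d=1$ in \cite{FK,FKl}. The case $u=0$ of (a) is trivial. For $u\ne0$, put
$s=x|u|^2$ and $p_j=|u_j|^2/|u|^2$. Then
$e^{\ic xuu^\dagger}=\one_n+(e^{\ic s}-1)uu^\dagger/|u|^2$, and the formula for the determinant of a rank one
perturbation gives
\begin{equation}\label{det}
\prod_{j=1}^n\frac{y-e^{\ic\lambda_j'}}{y-e^{\ic\lambda_j}}
=1-(e^{\ic s}-1)\sum_{j=1}^n\frac{p_je^{\ic\lambda_j}}{y-e^{\ic\lambda_j}} .
\end{equation}
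Taking the residue at $y=e^{\ic\lambda_j}$ and using $|\lambda'|-|\lambda|=s$, we get $sp_j/x=w_j$. This is the
formula for $|u_j|^2$. At $y=e^{\ic\vartheta}$, the right-hand side of \eqref{det} equals
\[
e^{\ic s/2}\Big(\cos\frac s2-\sin\frac s2\sum_{j=1}^np_j\cot\frac{\vartheta-\lambda_j}{2}\Big).
\]
If all $p_j$ are positive, the sum decreases from $+\infty$ to $-\infty$ on each interval
$(\lambda_j,\lambda_{j+1})$. Each interval then contains exactly one zero, so the perturbed matrix has a label
$\lambda''$ with $\lambda\prec_x\lambda''$. The numbers $|\lambda''|-|\lambda|$ and $s$ are congruent modulo
$2\pi$, and both lie in $\sgn(x)\cdot(0,2\pi)$. Hence $\lambda''=\lambda'$. The weak inequalities for general
$u$ follow by continuity.

For (b), let $\lambda\prec_x\lambda'$. Then $s=|\lambda'|-|\lambda|$ lies in $\sgn(x)\cdot(0,2\pi)$. Every
quotient in the product in \eqref{w} is positive, and $\sin\frac{\lambda_j'-\lambda_j}{2}$ has the sign of $x$.
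So $w_j>0$. The partial fraction expansion of the left-hand side of \eqref{det} is the right-hand side with
$p_j=xw_j/s$. Evaluating at $y=0$ gives $\sum_jp_j=1$. The vector $u=(\sqrt{w_j})_j$ therefore satisfies
$x|u|^2=s$, and \eqref{det} shows that $\lambda'$ labels $e^{\ic xuu^\dagger}\Delta(\lambda)$.
\end{proof}

\end{document}
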